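\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\begin{center}
{\Large\bf Description of the characters of the symmetric\\[2pt]
inverse semigroups of pseudogroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quote}\small
\textsc{Abstract.}
We find all indecomposable characters of the symmetric inverse semigroup of an
arbitrary pseudogroup acting freely, with infinite orbits, on a second countable
totally disconnected locally compact space. Vershik and Nikitin solved this problem for a
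single discrete orbit. In general, their parameters must be supplemented by a
closed invariant set, a one-dimensional character, a family of ergodic
probability measures, and the intensity of a Poisson process. No minimality,
amenability or approximate finiteness is assumed. As a consequence, we obtain the
characters of the alternating full group of every free minimal action of a
countable group on the Cantor set.
\end{quote}

\section*{Introduction}

This paper extends the description of the characters of the infinite symmetric
inverse semigroup $R_\infty$ to semigroups of dynamical origin. The resulting
formula joins two kinds of classification. One consists of the theorems of Thoma
\cite{Thoma}, Vershik and Kerov \cite{VK}, and Vershik and Nikitin \cite{VN},
where the parameters are frequencies. The other consists of the theorems on full
groups, where the parameters are invariant measures.

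Recall that $R_\infty$ consists of the partial bijections of $\mathbb N$ that fix
all but finitely many points. It is generated by the transpositions and the
idempotents. By the main theorem of \cite{VN}, its indecomposable characters are
given by the Thoma parameters $\alpha,\beta$ and one more number $\delta$. Later
work on this semigroup deals with the realization of its factor representations
\cite{Nessonov}, semifinite traces \cite{NS}, and states invariant under the
symmetric group \cite{DN}.

Now replace $\mathbb N$ by a totally disconnected space $X$ with a pseudogroup
$\Gamma$, and points by compact open sets. The transpositions of such sets along
$\Gamma$, together with the idempotents, generate an inverse semigroup
$R(\Gamma)$. For a single discrete orbit it is $R_\infty$. For the tail relation
of a Bratteli diagram it is an inductive limit of products of finite symmetric
inverse semigroups. For a free action of a countable group it is in general not
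locally finite, so there is no branching graph from which the characters could be
read off.

The closest earlier results known to us concern groups. Dudko \cite{Dudko},
Goryachko and Petrov \cite{GP}, Dudko and Medynets \cite{DM}, and Thomas
\cite{Thomas} studied the characters of diagonal inductive limits of symmetric
and alternating groups. Dudko and Medynets \cite{DM2} treated the full groups of
minimal homeomorphisms of the Cantor set. Zheng \cite{Zheng} studied the related
problem for invariant random subgroups, in particular for actions of
$\mathbb Z^d$. The typical character in these works is a finite product of
measures of the set of fixed points, in accordance with the program of Vershik
\cite{Vershik}.

\textit{Our main result, Theorem~\ref{main}, is the complete list of
indecomposable characters of $R(\Gamma)$ for every free pseudogroup with infinite
orbits.} The parameters have a simple meaning. A closed invariant set $Y$ is
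frozen: the character vanishes unless the element fixes $Y$ pointwise. Outside $Y$
there is a random locally finite configuration of particles, made of independent
particles and a Poisson process, and the character contains the probability that
none of them is disturbed. Finally, countably many discrete orbits each carry
their own triple $(\alpha,\beta,\delta)$.

The theorem of \cite{VN} is a special case of the result and also an ingredient
of its proof; we do not prove it anew. We borrow two further ideas. Projections
onto the vectors fixed by local subgroups were used in \cite{Dudko,DM}, and our
passage from compact subsets to the whole space follows the ergodic method of
\cite{VK}. The groups generated by transpositions and by $3$-cycles were
introduced by Nekrashevych \cite{Nek}. Pseudogroups with nontrivial isotropy are
not considered here.

Section 1 contains the definitions and the facts on $R_n$ and $R_\infty$ that we
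need. In Section 2 we state the theorem, realize the representations, and prove
that the list is complete. Three auxiliary lemmas are collected in the Appendix.

\section{Symmetric inverse semigroups}

\subsection{Characters and random sets}
Our inverse semigroups are countable and have an identity; $s^*$ is the inverse
of $s$. A \textit{character} is a function $\chi$ such that $\chi(1)=1$,
$\chi(st)=\chi(ts)$, and all matrices $[\chi(s_j^*s_i)]$ are positive
semidefinite. The GNS construction gives a $*$-representation $\pi$ generating a
von Neumann algebra $M$ with a faithful normal trace $\tau$, and
$\chi=\tau\circ\pi$. The character is \textit{indecomposable} (extreme) exactly
when $M$ is a factor. The central decomposition presents any character as a
mixture of indecomposable ones. If an indecomposable character is a mixture of
characters, then almost all of them coincide with it. Products and pointwise
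limits of characters are characters.

We regard an abelian von Neumann subalgebra of $M$, with the trace $\tau$, as a
probability space, and its projections as events. Suppose that projections $p_U$
are indexed by the compact open subsets of a totally disconnected compact
metrizable space, and that $p_\varnothing=1$ and $p_Up_V=p_{U\cup V}$. Then there
is a random closed set $K$ such that $p_U$ is the event $K\cap U=\varnothing$. If
a unitary $u\in M$ and a homeomorphism $g$ satisfy $up_Uu^*=p_{gU}$ for all $U$,
then
\begin{equation}\label{moved}
\tau(u\one_E)=0\quad\text{for every $K$-measurable event }E\subset\{gK\ne K\},
\end{equation}
because $E$ splits into countably many events, each disjoint from its image.

For a partial bijection $s$, let $\Fix s$ be the set of points where $s$ is
defined and $sx=x$. The complement of this set is denoted by $\supp s$.

\subsection{The characters of $R_n$ and $R_\infty$}
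Let $R_n$ be the semigroup of partial bijections of an $n$-element set.
Irreducible characters are always normalized.

\begin{thm}[Munn \cite{Munn}]\label{munn}
The irreducible characters of $R_n$ correspond to the Young diagrams $\la$ with
$|\la|\le n$. They are given by
$\phi(r)=\E[\one_{rK=K}\,\chi^\la(r|_K)]$, where $K$ is a uniformly distributed
subset of size $|\la|$ and $\chi^\la$ is the character of $S_{|\la|}$.
\end{thm}

The restriction of this representation to $S_n$ is induced from
$\la\otimes1$. By Pieri's rule, for $n\ge3$ its space of $A_n$-invariant vectors
has dimension at most one. We call $\alpha_i=\la_i/n$, $\beta_i=\la_i'/n$,
$\delta=1-|\la|/n$ the parameters of $\phi$. In the following statement the Thoma
parameters are rescaled accordingly.

\begin{thm}[Vershik--Nikitin \cite{VN}]\label{vn}
The indecomposable characters of $R_\infty$ are
\[
\phi(r)=\delta^{d(r)}\prod_{k\ge2}
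\Bigl(\delta^k+\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k\Bigr)^{c_k(r)},
\]
where $\alpha,\beta$ are nonincreasing nonnegative sequences, $\delta\ge0$, and
$\delta+\sum\alpha_i+\sum\beta_i\le1$. Here $c_k(r)$ is the number of $k$-cycles
and $d(r)$ is the number of nonperiodic points of $r$. If the parameters of
irreducible characters of $R_n$ converge as $n\to\infty$, then these characters
converge to the character with the limiting parameters.
\end{thm}

In both the finite and the infinite case, define the \textit{defect} of $\phi$ by
\[
\eta=1-\max(\delta,\alpha_1,\beta_1).
\]
According as the maximum is attained at $\delta$, $\alpha_1$ or $\beta_1$ (ties
are broken arbitrarily), let $\phi^0$ be the constant $1$, the indicator of the
symmetric group, or the sign extended by zero. These are the three characters of
defect zero. The characters in Theorem~\ref{vn} form a compact set, on which
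$\eta$ is continuous. This set is closed under products, and $1-\eta$ is
multiplicative.

\begin{lem}\label{estimate}
Let $\phi$ be an irreducible character of $R_n$ of defect $\eta=k/n$. Let
$r\in R_n$ and $t=|\supp r|$. If $\phi^0(r)=0$, then $|\phi(r)|\le\eta$.
Otherwise
\[
\bigl|\phi(r)-\phi^0(r)(1-t/n)^k\bigr|\le32\,t\eta^2 .
\]
\end{lem}

\begin{proof}
If $\phi^0(r)=0$, then $r$ is undefined somewhere, and Theorem~\ref{munn} gives
$|\phi(r)|\le\delta\le\eta$. For the other bound we may assume that $t\ge1$ and
$\eta<1/4$.

A random $k$-subset $K$ misses $\supp r$ with probability
$\prod_{i<k}(1-\frac t{n-i})_+$. This differs from $(1-t/n)^k$ by at most
$t\eta^2$. If $K$ meets $\supp r$ and $rK=K$, then $K$ contains two distinct
points $x,rx$, which has probability at most $t\eta^2$. Hence, for any character
$\omega$ of $S_k$, the function $\iota(r)=\E[\one_{rK=K}\,\omega(r|_K)]$ satisfies
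\begin{equation}\label{iota}
|\iota(r)-(1-t/n)^k|\le2t\eta^2,\qquad 1-\iota(r)\le2t\eta .
\end{equation}
This settles the case $\phi^0=1$.

Let $\la_1=n-k$ and $r\in S_n$, and let $\bar\la$ be $\la$ without its first row.
On $S_n$ our representation is contained in the one induced from
$(n-k)\otimes\bar\la\otimes(n-|\la|)$, whose character has the form $\iota$. By
the hook formula, the ratio of their dimensions is
\[
\prod_{j\le k}\frac{\la_1-j+1}{\la_1-j+1+\bar\la_j'}\ge1-\frac k{n-2k}\ge1-2\eta .
\]
Thus $\iota=(1-a)\phi+a\phi'$, where $a\le2\eta$ and $\phi'$ is a character of
$S_n$. In particular, $0\le1-\phi(r)\le4t\eta$. Every irreducible constituent of
$\iota$ has first row of length at least $n-k$, so the last bound holds for it
too, and hence for $\phi'$. Therefore
$|\phi(r)-\iota(r)|=a|\phi(r)-\phi'(r)|\le8t\eta^2$, and \eqref{iota} applies.
If $\la_1'=n-k$, multiply by the sign and argue in the same way.
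\end{proof}

It follows, by a passage to the limit in the infinite case, that for $R_n$ and
$R_\infty$
\begin{equation}\label{crude}
|\phi(r)-\phi^0(r)|\le33\,\eta\,|\supp r| .
\end{equation}

\subsection{The symmetric inverse semigroup of a pseudogroup}
Let $X$ be a second countable, locally compact, totally disconnected Hausdorff
space. A \textit{pseudogroup} is a countable set $\Gamma$ of homeomorphisms
between compact open subsets of $X$. It must contain the identity maps of all such
subsets and be closed under composition, inversion, and unions of two maps with
disjoint domains and disjoint ranges. Throughout the paper we assume that

(1) $\Gamma$ is \textit{free}: two of its elements that agree at a point agree
near this point;

(2) all orbits of $\Gamma$ are infinite.

\noindent In other words, the orbit relation $\mathcal R$ is an arbitrary second
countable \'etale equivalence relation on $X$ with infinite classes.

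A \textit{tower} $m$ of height $n$, or an $n$-tower, with base $B$ consists of
maps $\gamma_1=\mathrm{id},\gamma_2,\dots,\gamma_n\in\Gamma$ with domain $B$ and
disjoint ranges, called the levels. The set $\{\gamma_ib\}$ is the \textit{fibre}
over $b\in B$. Any level can serve as the base. Every finite subset of an orbit is
a fibre of a tower, and by (1) this tower is unique near that fibre. For
$r\in R_n$ and a compact open set $C\subset B$, let $r_C$ be the map that acts as
$r$ on the fibres over $C$ and fixes all other points. If $r$ is a transposition
or a $3$-cycle, we give $r_C$ the same name.

Let $F(\Gamma)$ be the group of homeomorphisms of $X$ that belong to $\Gamma$ on
a compact open set and fix its complement pointwise. Let $S(\Gamma)$ be the
subgroup generated by the transpositions. For an open set $U$, let $A(U)$ be the
subgroup generated by the $3$-cycles supported in $U$. It realizes, on any
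prescribed finite set, any injective motion of points inside orbits that meet $U$
infinitely often. For a compact open set $U$, let $e_U$ be the identity map of
$X\setminus U$. The \textit{symmetric inverse semigroup} of $\Gamma$ is
\[
R(\Gamma)=\{ge_U:\ g\in S(\Gamma),\ U\text{ compact open}\}.
\]
If $X=\mathbb N$ is a single orbit, then $R(\Gamma)=R_\infty$.

Some of our arguments apply to any group $G$ with
$A(X)\subset G\subset F(\Gamma)$ and to the semigroup $R=\{ge_U:g\in G\}$. Unless
we say that $G$ is arbitrary, $G=S(\Gamma)$. For an open set $\Om$, let $R_\Om$
and $G_\Om$ consist of the elements supported in $\Om$. Note that
$\supp(ge_U)=U\cup\supp g$ is compact and open.

\section{The representation theory of the semigroup $R(\Gamma)$}

\subsection{A formula for the characters}
Write $\#_O$ for the counting measure of a set $O$. A \textit{system of
parameters} consists of

(a) a closed invariant set $Y\subset X$, with complement $\Om$;

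(b) a one-dimensional $*$-representation $\eps$ of $R_\Om$;

(c) a nonatomic invariant measure $\nu$ on $\Om$ for which no invariant Borel set
has finite positive measure ($\nu=0$ is allowed);

(d) at most countably many ergodic invariant probability measures $\mu_i$ on
$\Om$, possibly with repetitions;

(e) at most countably many distinct orbits $O_j\subset\Om$, and indecomposable
characters $\phi_j$ of $R_\infty$ with defects $\eta_j>0$.

\noindent We require the \textit{intensity}
$I=\nu+\sum_i\mu_i+\sum_j\eta_j\#_{O_j}$ to be finite on the compact subsets of
$\Om$. Then $s|_{O_j}$ can be regarded as an element of $R_\infty$ for every
$s\in R_\Om$.

\begin{thm}[Description of the characters]\label{main}
The indecomposable characters of $R(\Gamma)$ are exactly the functions that, for
some system of parameters, vanish outside $R_\Om$ and are given on $R_\Om$ by
\begin{equation}\label{formula}
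\chi(s)=\eps(s)\,e^{-\nu(\supp s)}\prod_i\mu_i(\Fix s)\prod_j\phi_j(s|_{O_j}).
\end{equation}
\end{thm}

By \eqref{crude}, the last product can diverge only through oscillation of signs,
when $\phi_j^0$ is the sign for infinitely many $j$. It is understood as any
pointwise limit point of its partial products, regarded as functions on $R_\Om$.
The factor $\eps$ has the form $\eps(ge_U)=\sigma(g)\one_{U\cap Z=\varnothing}$.
Here $Z\supset Y$ is closed and invariant, and $\sigma$ is a homomorphism of
$G_\Om$ to the circle that is trivial on $G_{X\setminus Z}$.

The proof also gives the following result on groups.

\begin{thm}\label{groups}
Let $X$ be the Cantor set, let all orbits be dense, and let
$A(X)\subset G\subset F(\Gamma)$. The indecomposable characters of $G$ are the
regular character and the functions
\[
\eps(g)\,\mu_1(\Fix g)\cdots\mu_k(\Fix g),\qquad k\ge0,
\]
where $\eps$ is an indecomposable character of $G/A(X)$ and the $\mu_i$ are
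ergodic invariant probability measures.
\end{thm}

\subsection{Realization of representations}\label{sec:real}
We first prove that the functions in Theorem~\ref{main} are indecomposable
characters.

\begin{lem}\label{zero}
Let $Y=X\setminus\Om$ be closed and invariant. The extension by zero of a
character of $R_\Om$ is a character of $R$. It is indecomposable if and only if
the original character is.
\end{lem}

\begin{proof}
Restricting a transposition to the fibres that meet a given compact open subset
of $\Om$, we obtain a transposition supported in $\Om$. It follows that
\begin{equation}\label{cut}
\begin{gathered}
\text{on a compact subset of $\Om$, each $g\in S(\Gamma)$ agrees}\\
\text{with a product of transpositions supported in $\Om$.}
\end{gathered}
\end{equation}
So every character of $R_\Om$ is invariant under conjugation by $G$. Let $\chi$
be its extension by zero. We have $t^*s\in R_\Om$ exactly when $s$ and $t$ are
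defined on $Y$ and coincide there. The elements defined on $Y$ thus split into
mutually orthogonal classes $gR_\Om$, and positive definiteness follows. Further,
$st\in R_\Om$ if and only if $s=gs'$ and $t=t'g^{-1}$ for some $g\in G$ and
$s',t'\in R_\Om$. In this case $\chi(st)=\chi(s't')=\chi(ts)$. So $\chi$ is a
character.

Extension by zero is affine and injective. It remains to show that a character
$\psi$ dominated by a multiple $a\chi$ vanishes outside $R_\Om$. Let $s=ge_U$. If
$U$ meets $Y$, then $\psi(e_U)=0$, whence $\psi(s)=0$. If $s$ moves a point
$y\in Y$, choose conjugates $s_1,\dots,s_n$ of $s$ with distinct values at $y$.
For $x=\frac1n\sum s_i$ we get $|\psi(s)|^2\le\psi(x^*x)\le a/n$.
\end{proof}

Call a character of $R_\Om$ \textit{ergodic} if the only vectors of $L^2(M,\tau)$
invariant under conjugation by $A(\Om)$ are the scalars. An ergodic character is
indecomposable.

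\begin{lem}\label{ergodic}
For arbitrary $G$, formula \eqref{formula} defines an ergodic character of
$R_\Om$.
\end{lem}

\begin{proof}
For every $n\ge3$, the group $A(\Om)$ is generated by subgroups isomorphic to
$A_n$. So its finite-dimensional unitary representations are trivial. An invariant
vector in a tensor product is a Hilbert--Schmidt intertwiner. Hence a
representation without invariant vectors has none after tensoring with any other
one. In particular, finite products of ergodic characters are ergodic. We examine
the factors in turn; for $\eps$ there is nothing to check.

Let $\mu$ be an invariant measure on $\Om$. Let $H_\mu$ be the space of functions
on $\mathcal R$ with the norm $\|f\|^2=\int\sum_y|f(x,y)|^2\,d\mu(x)$, and let
$A(\Om)$ act on both variables. This group is doubly transitive on each orbit, and
the orbits are infinite. So an invariant vector vanishes off the diagonal and is
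an invariant function on the diagonal. Let $\hat s$ be the indicator of the graph
of $s$. For $\mu=\mu_i$ we have
$\langle\hat s,\hat t\rangle=\mu_i(\Fix t^*s)$, and the only invariant vectors are
the multiples of $\hat1$. For $\mu=\nu$ there are no nonzero invariant vectors,
and
\[
\langle\hat s-\hat1,\hat t-\hat1\rangle=\nu(\supp s)+\nu(\supp t)-\nu(\supp t^*s).
\]
Therefore the vectors $e^{-\nu(\supp s)}\operatorname{Exp}(\hat s-\hat1)$ in the
symmetric Fock space over $H_\nu$ have inner products $e^{-\nu(\supp t^*s)}$, and
the only invariant vectors there are the multiples of the vacuum. Both functions
are central, since $s$ maps $\Fix ts$ onto $\Fix st$. So both are ergodic
characters.

For the factor $\phi_j$, conjugate $s$ so that $O_j\cap\supp s$ leaves every
finite set. By Theorem~\ref{vn}, the corresponding operators converge weakly to
the scalar $\phi_j(s|_{O_j})$. This gives ergodicity.

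Finally, write $\chi=\chi_l\chi_l'$, where $\chi'_l$ is the part of the two
products with $i,j>l$. By \eqref{crude}, there are one-dimensional characters
$\eps_l$ such that $\chi_l'-\eps_l\to0$ pointwise. Hence
$\pi(s)=\pi_l(s)\otimes\pi_l'(s)$ differs from $\eps_l(s)\pi_l(s)\otimes1$ by
$o(1)$ in $L^2$. The invariant component of the latter vector is a scalar, and
therefore so is that of $\pi(s)$.
\end{proof}

\subsection{The particles of a tower}
We turn to the completeness of the list. In this subsection and the next one, $G$
is arbitrary. Towers have height at least three from now on.

Let $Q_n\subset R_n$ be generated by $A_n$ and the idempotents. Call an
irreducible representation of $Q_n$ \textit{empty} if $A_n$ acts trivially, and
\textit{occupied} otherwise. Let $z\in\mathbb C[Q_n]$ be the central projection
corresponding to the empty representations.

Fix a character and an $n$-tower $m$ with base $B$. A partition $\xi$ of $B$ into
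compact open pieces $D$ gives commuting copies $r\mapsto r_D$ of $Q_n$. On their
product, the character is a mixture of products of irreducible characters. Thus
each piece carries a random irreducible representation. The event that $D$ is
empty is $\pi(z_D)$. A union of empty pieces is empty, so the limit
\[
d(C)=\lim_\xi\prod_{D\in\xi,\ D\subset C}\pi(z_D)
\]
over refinements is decreasing. Clearly, $d(C)d(C')=d(C\cup C')$. We obtain a
random closed set $K_m\subset B$, whose points we call \textit{particles}. The
construction gives the following properties.

(P1) The projection $d(C)$ commutes with all $\pi(r_D)$, $r\in Q_n$, and with all
$\pi(e_U)$. It satisfies $\pi(a_C)d(C)=d(C)$ for $a\in A_n$. In particular, for a
$3$-cycle $c$,
\begin{equation}\label{cyc}
\operatorname{Re}\chi(c_C)\ge1-2\,\Prob(K_m\cap C\ne\varnothing).
\end{equation}

(P2) As a set of fibres, $K_m$ does not depend on the numbering of the levels.
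Conjugation by $\pi(g)$ takes it to the set of particles of the tower $gm$.

(P3) Every occupied piece meets $K_m$, and the number $N_\xi$ of occupied pieces
increases to $|K_m|$ under refinement.

(P4) For a mixture of characters, the law of $K_m$ is the mixture of the laws.
Indeed, $\tau(d(C))$ is a monotone limit of linear functionals of the character.

\begin{lem}\label{frozen}
Let $\chi$ be an indecomposable character of $R$. There is a closed invariant set
$Y=X\setminus\Om$ such that $\chi$ vanishes outside $R_\Om$ and $K_m$ is almost
surely finite for every tower in $\Om$.
\end{lem}

\begin{proof}
1. Let $f_m$ be the event that $K_m$ is finite. Suppose that $m$ is obtained from
$m'$ by deleting levels. Then $K_m\subset K_{m'}$, so $f_{m'}\le f_m$. Given the
representations attached to the pieces of $\xi$ for $m'$, those for $m$ are
independent. A piece occupied for $m'$ is occupied for $m$ with probability at
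least some $\kappa>0$ depending only on the heights, since the conjugates of a
$3$-cycle generate the alternating group. By (P3) and the law of large numbers,
$\tau(f_m)\le\tau(f_{m'})$. Thus $f_m=f_{m'}$.

Two towers with a common level are, piece by piece, parts of one tower. So $f_m$
is determined by any one of the levels. Given $g\in G$, cut the base into pieces
$D$ such that either $gD=D$, or $D$ and $gD$ are levels of one tower. We find that
$f_m$ commutes with $\pi(g)$. By (P1) it is central, so it equals $0$ or $1$. Let
$\Om$ be the union of the towers with $f_m=1$. This set is open and invariant. By
compactness, $f_m=1$ for all towers in $\Om$, while $f_m=0$ for the towers that
meet $Y$.

2. Let $U$ meet $Y$. Take a tower whose base $B\subset U$ meets $Y$. In an
occupied representation of $Q_n$, the idempotent $e_{\{1\}}$ is not the identity.
Otherwise all its conjugates, and with them the zero of $Q_n$, would act as the
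identity. So its normalized trace is at most some $\kappa<1$, and
$\chi(e_U)\le\chi(e_B)\le\E\kappa^{N_\xi}\to0$. Hence $\chi(ge_U)=0$ for all $g$.

3. Let $s=ge_U$, where $U\cap Y=\varnothing$ and $gy\ne y$ for some $y\in Y$.
Choose a cyclic permutation $c$ of three points of the orbit, including $y$ but
not $gy$. Then $a=cgc^{-1}g^{-1}\ne1$. Include these points and their images in a
fibre of a thin tower of height $n\ge5$ disjoint from $U$. We have
$c_Csc_C^{-1}=a_Cs$ for all compact open $C\subset B$. Averaging over the unions
$C$ of pieces of $\xi$, we get
\[
|\chi(s)|^2\le\Bigl\|\prod_{D\in\xi}\frac{1+\pi(a_D)}2\Bigr\|_2^2\le\E\kappa^{N_\xi}\to0 .
\]
Here again $\kappa<1$, because the simple group $A_n$ acts faithfully in every
occupied representation.
\end{proof}

\subsection{Recurrent particles}
A \textit{window} is a set $W$ that is the union of finitely many $3$-towers
$m_1,\dots,m_q$. By orbits of $W$ we mean the nonempty intersections of orbits
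with $W$; they may be finite. A character of $R_W$ is of \textit{finite type} if
$K_m$ is almost surely finite for all towers in $W$. A point is
\textit{recurrent} if it is not isolated in its orbit.

\begin{lem}\label{recur}
For a character of $R_W$ of finite type and a $3$-tower $m$ in $W$, almost surely
every point of $K_m$ is recurrent or lies in a finite orbit of $W$.
\end{lem}

\begin{proof}
The remaining points of the base are covered by countably many Borel sets $E$ with
two properties: $E$ meets each orbit at most once, and for some $i$ every orbit
meeting $E$ contains infinitely many fibres of $m_i$. If the assertion fails, then
$K_m$ meets a compact subset $C$ of such a set with probability $a>0$.

Fix $n$. To the fibre of $m$ over $b\in C$ add $n$ disjoint fibres of $m_i$ from
the same orbit, disjoint from it. Make the choice by elements of $\Gamma$ in a
locally constant way. The enlarged fibres over distinct points of $C$ lie in
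distinct orbits. By compactness they remain disjoint over a neighbourhood of $C$,
so they form a tower of height $3n+3$. Its $n+1$ subtowers are conjugate under
$A(W)$. Hence $K_{m_i}$ meets each of $n$ disjoint sets with probability $a$, and
$\Prob(|K_{m_i}|\ge an/2)\ge a/2$. Since $n$ is arbitrary, this contradicts the
finiteness of $K_{m_i}$.
\end{proof}

The next lemma is the central step of the proof.

\begin{lem}\label{core}
Let $\psi$ be an indecomposable character of $R_W$ of finite type. Suppose that the
particles of all $3$-towers are almost surely recurrent. Then
\[
\psi(s)=\eps(s)\,\mu_1(\Fix s)\cdots\mu_k(\Fix s),
\]
where the $\mu_i$ are nonatomic ergodic invariant probability measures on $W$, and
$\eps$ is an indecomposable character equal to $1$ on $A(W)$.
\end{lem}

\begin{proof}
For a compact open set $U\subset W$, let $p_U$ be the projection onto the vectors
invariant under $\pi(A(U))$.

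1. \textit{We have $p_Up_V=p_{U\cup V}$.} It suffices to consider disjoint $U$ and
$V$, for which $e=p_Up_V$ is a projection and $e\ge p_{U\cup V}$. The group
$A(U\cup V)$ is generated by the cycles of the $3$-towers $m$ each level of which
lies in $U$ or in $V$. Let $f$ be the event $K_m\ne\varnothing$. By (P1) it is
enough to prove that $ef=0$.

Let $B$ be the base of $m$. For $h\in A(B)$, let $\tilde h$ act as $h$ on all
three levels. Then $e\pi(\tilde h)=e$, and $\pi(\tilde h)$ implements the map
$K_m\mapsto hK_m$. For a convex combination $x=\sum t_h\pi(\tilde h)$, formula
\eqref{moved} gives
\[
\|ef\|_2^2\le\|xf\|_2^2\le\sum_{h,h'}t_ht_{h'}\,\Prob(hK_m=h'K_m\ne\varnothing)
=\E\Bigl[f\,\Bigl\|\sum_ht_h\delta_{hK_m}\Bigr\|_{\ell^2}^2\Bigr].
\]
By recurrence, the $A(B)$-orbit of a nonempty finite set $K_m$ is infinite. So the
direct integral of the $\ell^2$-spaces of these orbits has no invariant vectors.
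By the mean ergodic theorem, the right-hand side can be made arbitrarily small.

Thus the $p_U$ define a random closed set $K\subset W$. They commute with all
$\pi(e_V)$, since $p_U=p_{U\cap V}\,p_{U\setminus V}$.

2. \textit{The algebra $(1-p_U)\pi(A(U))''$ is of type $\mathrm{II}_1$ or zero.}
Let $v$ be the central projection onto the part of $\pi(A(U))''$ of type
$\mathrm I_d$. Choose $n$ such that $A_n$ has no nontrivial representation of
dimension at most $d$. Let $m$ be a $3$-tower in $U$, with base $B$ and cycle
$c_B$. The points of $B$ whose orbits have fewer than $n$ points in $U$ form a
closed set $C_0$, which $K_m$ misses. For a compact open neighbourhood $C$ of
$C_0$ in $B$, the element $c_{B\setminus C}$ is a product of elements of subgroups
of $A(U)$ isomorphic to $A_n$. So it acts trivially on $v$. As $C$ decreases to
$C_0$, we have $\pi(c_C)\to1$ by \eqref{cyc}. Hence $\pi(c_B)v=v$, and $v\le p_U$.

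3. \textit{The set $K$ is finite and consists of recurrent points.} Let $m$ be a
$3$-tower, $C$ a compact open subset of its base, and $u=\pi(c_C)$. By Step 2, for
every $n$ the algebra $\pi(A(C))''$ contains $n\times n$ matrix units $v_{ij}$ with
$\sum v_{ii}=1-p_C$. They commute with the matrix units $v'_{ij}=uv_{ij}u^*$,
which come from another level. So $\sum v_{ij}v'_{ji}$ is a partial isometry, and
\[
|\tau(u(1-p_C))|=\frac1n\Bigl|\sum_{i,j}\tau(v_{ij}uv_{ji})\Bigr|
=\frac1n\Bigl|\tau\Bigl(\sum_{i,j}v_{ij}v'_{ji}\,u\Bigr)\Bigr|\le\frac1n .
\]
Hence $|\psi(c_C)|\le\tau(p_C)$. Together with \eqref{cyc} this gives
\[
\Prob(K\cap C\ne\varnothing)\le2\,\Prob(K_m\cap C\ne\varnothing),
\]
and Lemma~\ref{thin} applies.

4. \textit{The law of $K$.} A $G_W$-invariant function of $K$ is central in $M$,
and therefore constant. In particular, $|K|=k$ is constant. Order the points of
$K$ at random as $(x_1,\dots,x_k)$. The law of this tuple is $A(W)$-invariant, and
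the $x_i$ lie in infinite orbits of $W$. So the law is invariant under moving the
coordinates separately along their orbits, as long as they stay distinct. An event
$x_j=\gamma x_i$ with $\gamma\in\Gamma$ and $i\ne j$ is null, since moving $x_j$
produces infinitely many disjoint copies of it. Thus the $x_i$ lie in distinct
orbits, and the law is invariant in each coordinate separately.

Apply the ergodic decomposition theorem \cite[Theorem 3.3]{KM} to each coordinate.
Given their ergodic components $\mu_1,\dots,\mu_k$, the points $x_i$ are
independent and have these laws. The unordered collection of components is an
invariant function of $K$, so it is constant. The $\mu_i$ are nonatomic, being
concentrated on infinite orbits.

5. \textit{The action of the group.} By Lemma~\ref{schreier}, for $h\in A(W)$ the
event $h|_K=\mathrm{id}$ is a countable union of events $p_U$ with $h\in A(U)$. So
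$\pi(h)$ acts trivially on it. Given $g\in G_W$, partition the probability space
into $K$-measurable events $E_h$, $h\in A(W)$, on which $h|_K=g|_K$, and put
\[
\rho(g)=\sum_h\pi(h)\one_{E_h}.
\]
By the preceding observation this does not depend on the partition. It follows
that $\rho$ is a unitary representation of $G_W$ in the algebra $N=\pi(A(W))''$,
and that $\rho=\pi$ on $A(W)$. Since $A(W)$ is normal in $G_W$, the operators
$\sigma(g)=\rho(g)^{-1}\pi(g)$ commute with $N$. They form a representation
trivial on $A(W)$. By \eqref{moved} and Step 4,
\begin{equation}\label{rho}
\tau(\rho(g)p_U)=\Prob(K\subset\Fix(ge_U))=\prod_i\mu_i(\Fix(ge_U)).
\end{equation}

6. \textit{The action of the idempotents.} The projections $\pi(e_U)$ define a
second random closed set $L$. Since $he_U=e_U$ for $h\in A(U)$, we have
$K\subset L$. On the event $p_V$ the group $A(V)$ acts trivially, and so it
preserves $L$. Hence, for each orbit $O$ of $W$, the set $L$ contains all of
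$O\setminus K$ or none of it. The points of $K$ are recurrent, so the closure $Z$
of $L\setminus K$ is a union of orbits of $W$. Events depending on $Z$ are
therefore central, and $Z$ is not random. As $L=K\cup Z$, we get
$\pi(e_U)=\one_{U\cap Z=\varnothing}\,p_U$.

If $\supp g$ misses $Z$, then in Step 5 we can take all $h$ in $A(W\setminus Z)$.
On $E_h$ the set $V=\supp(h^{-1}g)$ misses $L$, and $h^{-1}ge_V=e_V$. Hence
$\sigma(g)=1$. Consequently
$ge_U\mapsto\one_{U\cap Z=\varnothing}\,\sigma(g)$ is a well-defined
representation of $R_W$; let $\eps$ be its trace. The factor $M$ is generated by
the commuting algebras $N$ and $\sigma(G_W)''$. So both are factors, and $\tau$ is
multiplicative on their product. Now \eqref{rho} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Extend an indecomposable character of $G$ by zero to $R$ and apply
Lemma~\ref{frozen}. If $Y=X$, the character is regular. Otherwise
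$Y=\varnothing$, and Lemmas~\ref{recur} and~\ref{core} apply with $W=X$.

Conversely, the regular character is indecomposable because nontrivial conjugacy
classes are infinite. The other characters are realized in $M_\eps\otimes M_\mu$,
where $M_\mu$ corresponds to $\prod\mu_i(\Fix g)$. Conjugation by $A(X)$ is
trivial on the first factor and, by Lemma~\ref{ergodic}, ergodic on the second. So
a central element lies in $M_\eps\otimes1$, and then it is a scalar.
\end{proof}

\subsection{Particles on finite orbits}
We return to $G=S(\Gamma)$.

\begin{lem}\label{window}
Every indecomposable character of $R_W$ of finite type has the form
\begin{equation}\label{elem}
\psi(s)=\eps(s)\prod_i\mu_i(\Fix s)\prod_j\phi_j(s|_{O_j}).
\end{equation}
Both products are finite, $\eps$ and $\mu_i$ are as in Lemma~\ref{core}, the $O_j$
are distinct finite orbits of $W$, and $\phi_j$ is an irreducible character of
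$R_{|O_j|}$.
\end{lem}

\begin{proof}
1. For a tower $m$ in $W$, the points of the base whose fibres are whole orbits of
$W$ form a closed set $B_0$. Each $g\in G_W$ preserves the fibres over a
neighbourhood of $B_0$. By (P1) and (P2), the event $K_m\cap C=\varnothing$ is
central for every compact $C\subset B_0$. So $K_m\cap B_0$ is not random. Call the
corresponding orbits \textit{marked}. Deleting levels can only remove particles.
Hence, almost surely, every particle of any tower that lies in a finite orbit lies
in a marked one.

2. We show that there are finitely many marked orbits. Let $O$ be one of them,
$|O|=n$. One of the towers $m_1,\dots,m_q$, say $m_i$, has at least $n/(3q)$ fibres
in $O$. Let $H\subset A_n$ be generated by the cycles on these fibres. The
generators $(a,a+1,a+2)$ of $A_n$ split into three families of disjoint cycles, so
$A_n$ is generated by $3q$ conjugates of $H$ under $S_n$.

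Consider the tower with fibre $O$, and let its base $C$ shrink to a point. By (P3),
the piece $C$ is occupied with probability tending to one. In an occupied
representation the $A_n$-invariants have dimension at most one, and so at most
half of the total. Therefore the projection onto the complement of the
$H_C$-invariant vectors has trace at least $1/(6q)-o(1)$. By (P1),
$\Prob(K_{m_i}\cap O\ne\varnothing)\ge1/(6q)$. If there were infinitely many marked
orbits, some $K_{m_i}$ would be infinite with positive probability.

3. Let $O$ now be the union of the marked orbits $O_j$, and put
$P=\prod_jR_{|O_j|}$. Let $T_l$ be a union of disjoint towers with fibres $O_j$,
shrinking to $O$ as $l\to\infty$. For $r\in P$, let $r_l$ be its fibrewise
extension to $T_l$. For $s\in R_W$ and large $l$ we have $s=(s|_O)_l\,s^{(l)}$,
where $s^{(l)}\in R_W$ is supported outside $T_l$. Along a subsequence, the limit
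\[
\Psi(r,s)=\lim_l\psi(r_l\,s^{(l)})
\]
exists. It is a character of $P\times R_W$, and $\psi(s)=\Psi(s|_O,s)$.

Put $\psi'=\Psi(1,\cdot)$. For a tower $m$ and a partition of a compact open subset
$C$ of its base into pieces $D$, we have
\[
\psi'\Bigl(\prod_Dz_D\Bigr)=\lim_l\psi\Bigl(\prod_Dz_{D\setminus T_l}\Bigr)
\ge\Prob_\psi\bigl((K_m\setminus O)\cap C=\varnothing\bigr).
\]
By Lemma~\ref{thin}, $\psi'$ is of finite type and has no particles in finite
orbits. By (P4) and Lemma~\ref{recur}, almost all its indecomposable components
satisfy the assumptions of Lemma~\ref{core}. Since $P$ is finite, $\Psi$ is a
mixture of products of such components with irreducible characters of $P$. So
$\psi$ is a mixture of characters \eqref{elem}, and it equals one of them.
\end{proof}

\subsection{The passage to the limit}
Define the intensity of \eqref{elem} as $I=\sum\mu_i+\sum\eta_j\#_{O_j}$. For a
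tower $m$, put $u_\psi(m,\theta)=1-\E_\psi(1-\theta)^{|K_m|}$. This function
increases with $\theta$. It tends to $0$ as $\theta\to0$ exactly when $K_m$ is
almost surely finite.

\begin{lem}\label{tight}
There is an absolute constant $\kappa_0>0$ with the following property. If $\psi$
has the form \eqref{elem} and $m$ is a $3$-tower in $W$ whose base satisfies
$I(B)=1/\theta\ge2$, then $u_\psi(m,\theta)\ge\kappa_0$.
\end{lem}

\begin{proof}
Choose the pieces of a partition of $B$ independently with probability $\theta$,
and let $C$ be the union of the chosen pieces. By \eqref{cyc},
$2u_\psi(m,\theta)\ge1-\E\psi(c_C)$. As the partition is refined,
\[
\E\psi(c_C)\to\prod_i(1-3\theta\mu_i(B))\prod_j\E\phi_j(w_{J_j}).
\]
Here $w_J$ is a product of $J$ disjoint $3$-cycles, and $J_j$ is binomial with
parameters $t_j=|O_j\cap B|$ and $\theta$. Put $x_j=\theta\eta_jt_j$. Since
$\sum x_j+\theta\sum\mu_i(B)=1$, it suffices to prove that
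$\E|\phi_j(w_{J_j})|\le1-\kappa x_j$ with an absolute constant $\kappa>0$. We drop
the index $j$.

If $\eta\le\eta_0$ for a small absolute constant $\eta_0$, then by
Lemma~\ref{estimate}
\[
\E|\phi(w_J)|\le\E e^{-3\eta J}+96\eta x\le e^{-2x}+96\eta x\le1-x/2 .
\]
If $\eta>\eta_0$, then $\Prob(J=1)\ge t\theta\,4^{-t\theta}\ge4^{-1/\eta_0}x$.
Moreover, $|\phi(w_1)|$ is then bounded away from $1$. Indeed, it is less than $1$
for each $\phi$ of positive defect, and by Theorem~\ref{vn} its limit points as
$n\to\infty$ are at most $(1-\eta_0)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One direction was proved in Section~\ref{sec:real}. Let $\chi$ be indecomposable
and take $Y$ from Lemma~\ref{frozen}. By Lemma~\ref{zero}, we may regard $\chi$ as
an indecomposable character of $R_\Om$, and we may assume that
$\Om\ne\varnothing$.

1. \textit{Choice of an approximation.} Exhaust $\Om$ by increasing windows $W_l$,
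and put $M_l=\pi(R_{W_l})''$. Let $\psi$ be the random indecomposable component of
$\chi|_{R_{W_l}}$. By (P4) it is of finite type, so it has the form \eqref{elem}.
For $s\in R_{W_l}$, the random variable $\psi(s)$ is the conditional expectation of
$\pi(s)$ onto $M_l'\cap M$. These algebras decrease to the scalars. Hence
$\psi(s)\to\chi(s)$ in probability.

Enumerate the $3$-towers in $\Om$ as $m^1,m^2,\dots$. Choose $\theta_n\le1/2$ with
$u_\chi(m^n,\theta_n)<2^{-n-1}\kappa_0$. By (P4) and Markov's inequality, with
probability at least $1/2$ we have $u_\psi(m^n,\theta_n)<\kappa_0$ for all
$m^n\subset W_l$. By Lemma~\ref{tight}, the intensity of the base of $m^n$ is then
at most $1/\theta_n$. So we can choose characters
\[
\psi_l(s)=\eps_l(s)\prod_i\mu_{l,i}(\Fix s)\prod_j\phi_{l,j}(s|_{O_{l,j}})
\]
of $R_{W_l}$ that converge to $\chi$ and whose intensities $I_l$ are bounded on
each compact set. Fix a continuous function $w>0$ on $\Om$ with
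$\sup_l\int w\,dI_l<\infty$. Below we pass to subsequences without comment and
treat missing factors as trivial ones.

2. \textit{Factors with large defect.} Number the orbits so that
$\eta_{l,j}\max_{O_{l,j}}w$ is nonincreasing in $j$. If $O_{l,j}$ meets a fixed
compact set, then $\eta_{l,j}=O(1/j)$ uniformly in $l$. We may assume that, for each
$j$, the parameters of $\phi_{l,j}$ converge and the measures
$\eta_{l,j}\#_{O_{l,j}}$ converge vaguely. Call $j$ \textit{heavy} if the limiting
defect and the limiting measure are both nonzero.

For heavy $j$, the measures $\#_{O_{l,j}}$ converge to a locally finite invariant
measure with integer values. It is a sum of counting measures of orbits $O$,
possibly repeated. In particular, $|O_{l,j}|\to\infty$, and $\phi_{l,j}$ converges
to an indecomposable character $\phi$ of $R_\infty$. Near the finite set
$O\cap\supp s$, an element $s\in R_\Om$ acts in the same way on all fibres of a
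tower. So, for large $l$, the nontrivial part of $s|_{O_{l,j}}$ is isomorphic to
the disjoint union of those of the maps $s|_O$. By Theorem~\ref{vn},
\[
\phi_{l,j}(s|_{O_{l,j}})\to\prod_O\phi(s|_O).
\]
Let $\Phi_J$ be the product of these limits over the heavy $j\le J$. If
$J_l\to\infty$ slowly enough, then the product of the heavy factors of $\psi_l$
with $j\le J_l$ is $\Phi_{J_l}+o(1)$ pointwise.

3. \textit{The other factors.} Fix $s$ and put $T=\supp s$. Among the remaining
factors whose orbits meet $T$, the largest defect tends to zero. By
Lemma~\ref{estimate}, with total error $o(1)$ we can replace each of them by
\[
\phi_{l,j}^0(s|_{O_{l,j}})\,(1-\upsilon(T))^k,\qquad k=\eta_{l,j}|O_{l,j}|,
\]
where $\upsilon$ is the uniform distribution on $O_{l,j}$. Include the first factor
in $\eps_l$, and include $k$ copies of $\upsilon$ among the $\mu_{l,i}$. The
intensity does not change.

Number the $\mu_{l,i}$ so that $\int w\,d\mu_{l,i}$ is nonincreasing. Then
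$\mu_{l,i}(T)=O(1/i)$. We may assume that $\mu_{l,i}\to\mu_i$ and
$\sum_i\mu_{l,i}\to\nu+\sum_i\mu_i$ vaguely. The limits are invariant measures,
and each $\mu_i$ has mass at most one. Since $\log(1-x)=-x+O(x^2)$,
\[
\prod_i(1-\mu_{l,i}(T))\to e^{-\nu(T)}\prod_i(1-\mu_i(T)).
\]

4. \textit{Collecting the orbits.} An atomic part $a\#_O$ of $\nu$ contributes the
character of Theorem~\ref{vn} with $\delta=e^{-a}$ and $\alpha=\beta=0$, whose
defect is at most $a$. Remove these parts from $\nu$ and include the first $l$ of
the corresponding factors in $\Phi_{J_l}$. Let $O_1,O_2,\dots$ be the distinct
orbits that occur. We may assume that, for each $j$, the product of the factors of
$\Phi_{J_l}$ attached to $O_j$ converges to an indecomposable character $\phi_j$.
Its defect is positive and does not exceed the sum of their defects. So the total
intensity remains locally finite.

Let $J'_l\to\infty$ slowly enough. With error $o(1)$, we can replace the factors on
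the first $J'_l$ orbits by $\prod_{j\le J_l'}\phi_j$. By \eqref{crude}, we can
replace every other factor $\phi$ by $\phi^0$ and include it in $\eps_l$. In the
limit we obtain \eqref{formula} with the following weaker conditions: $\eps$ is a
character equal to $1$ on $A(\Om)$, the measure $\nu$ is nonatomic and invariant,
and the $\mu_i$ are invariant measures of mass at most one.

5. \textit{Reduction to ergodic parameters.} By Lemma~\ref{abelian}, $\eps$ is a
mixture of one-dimensional characters. Choose a maximal disjoint family of
invariant Borel sets $X_n$ with $0<\nu(X_n)<\infty$; it is at most countable. The
restriction of $\nu$ to the complement satisfies (c). If $\nu_n$ is the normalized
restriction of $\nu$ to $X_n$, then $e^{-\nu(T\cap X_n)}$ is the mixture of the
functions $(1-\nu_n(T))^k$ with Poisson weights. Next, for an invariant measure
$\mu$ of mass at most one, $1-\mu(T)$ is a mixture of the constant $1$ and of such
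functions for ergodic probability measures.

Make all these choices independently. The mean intensity is unchanged, so the
intensity is almost surely locally finite. Thus $\chi$ is a mixture of characters
from the list. Being indecomposable, it is one of them.
\end{proof}

\begin{rem}
The orbits for which $\phi_j$ is the regular character ($\eta_j=1$) can be added to
$Y$. After this, $\chi$ determines $Y$, the orbits $O_j$, the measure $\nu$, and the
$\mu_i$ with their multiplicities. Indeed, for a $3$-tower in $\Om$,
\[
\chi(c_C)=e^{-3\nu(C)}\prod_i(1-3\mu_i(C))\prod_j\kappa_j^{|O_j\cap C|},
\qquad 0<\kappa_j<1 .
\]
As $C$ shrinks to a point $x\in X$, the value $\chi(c_C)$ tends to $0$ for $x\in Y$,
to $\kappa_j$ for $x\in O_j$, and to $1$ otherwise. So the product of the first two
factors is determined by $\chi$, and by approximation it is determined for all
Borel subsets $C$ of the base. By (c), an ergodic probability measure $\mu$ is
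singular to $\nu$, as it is to the other ergodic measures. Given two systems of
parameters, take $C$ with $0<3\mu(C)<1$ that is null for all their other measures.
This shows that the multiplicities of $\mu$ agree, and then so do the
measures~$\nu$.
\end{rem}

\section{Appendix. Auxiliary facts on random sets and full groups}

\subsection{Comparison of random sets}

\begin{lem}\label{thin}
Let $K$ and $L$ be random closed subsets of a compact open set $B$, with $L$ almost
surely finite. Suppose that
$\Prob(K\cap C\ne\varnothing)\le2\,\Prob(L\cap C\ne\varnothing)$ for all compact
open $C\subset B$. Then $K$ is almost surely finite. If $L$ almost surely misses a
Borel set, then so does $K$.
\end{lem}

\begin{proof}
Let $C$ be the union of pieces of a partition, chosen independently with
probability $\theta$. Refining the partition, we get
$1-\E(1-\theta)^{|K|}\le2(1-\E(1-\theta)^{|L|})$. Letting $\theta\to0$ gives
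finiteness. The assumed inequality extends to compact sets by decreasing limits.
The last assertion now follows from the inner regularity of the distribution of a
uniformly chosen point of $K$.
\end{proof}

\subsection{Stabilizers of finite sets}

\begin{lem}\label{schreier}
If $h\in A(W)$ fixes a finite set $K\subset W$ pointwise, then
$h\in A(W\setminus K)$.
\end{lem}

\begin{proof}
Let $a$ be a finitary permutation of $W$ that preserves each orbit and is even on
it. Take a finite set $E\subset W$ containing $K\cup\supp a$. Include its
intersections with the orbits in thin disjoint towers in $W$, of arbitrary heights,
and extend $a$ fibrewise to an element $\tilde a\in A(W)$. Shrinking the towers
multiplies $\tilde a$ by an element of $A(W\setminus K)$. So the coset
$\tilde aA(W\setminus K)$ depends only on $a$.

Let $c$ be a $3$-cycle supported in $W$. Enlarge $E$ to make it $c$-invariant, and
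shrink the towers. Then $c=\widetilde{c|_E}\,c'$, where $c'$ is a $3$-cycle supported
outside the towers. Hence $c\tilde a=\widetilde{(c|_E)a}\;c'$. The union of our
cosets is thus invariant under left multiplication by the generators, so it is all
of $A(W)$.

If $h\in\tilde aA(W\setminus K)$ fixes $K$ pointwise, then so does $a$. In this
case $a$ is a product of $3$-cycles inside orbits in $E\setminus K$, and
$\tilde a\in A(W\setminus K)$.
\end{proof}

\subsection{Representations trivial on the alternating group}

\begin{lem}\label{abelian}
Let $G=S(\Gamma)$, and let $\Om$ be open and invariant. A $*$-representation $\pi$
of $R_\Om$ that is trivial on $A(\Om)$ has commutative image.
\end{lem}

\begin{proof}
Let $g\in G_\Om$. Near any finite subset of $\Om$ it agrees with an element of
$A(\Om)$. Every transposition or idempotent in $R_\Om$ is therefore a product of
elements of the same kind, on the support of each of which $g$ agrees with an
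element of $A(\Om)$. So $\pi(g)$ commutes with the images of all these
transpositions and idempotents. If $g'\in G_\Om$, then \eqref{cut} gives
$g'gg'^{-1}=hgh^{-1}$, where $h$ is a product of transpositions supported in $\Om$.
Hence $\pi(g)$ commutes with $\pi(g')$ as well.
\end{proof}

\end{document}
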